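\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}
\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}
\newtheorem{mysenx}{Theorem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}

\newcommand{\dL}{\mathbb{L}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}

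\title{Ordinal Cohomology Concentrated on a Single Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, Secondary: 03E05, 03E55, 18G10}
\keywords{Cohomology of ordinals, coherent families, derived limits, product forcing, mutual genericity}

\begin{document}

\begin{abstract}
Starting from countably many supercompact cardinals, we construct a model in which, for every $n\geq1$ and every nonzero abelian group $A$, the $n$th cohomology group of an ordinal $\delta$ with coefficients in $A$ is nonzero exactly when $\cf(\delta)=\aleph_n$. This settles a question of Bergfalk and Lambie-Hanson, whose first open case was the consistency of $\rH^2(\omega_3,\dZ)=0$. The forcing is a product of Cohen forcing with countably many collapses. The main new tool is a preservation theorem which uses $n+1$ mutually generic filters to pull the triviality of an $n$-cocycle back to the ground model.
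\end{abstract}

\maketitle

\section{Introduction}

Let $\delta$ be an ordinal and $A$ an abelian group. A sequence of functions $(\varphi_\alpha\colon\alpha\to A)_{\alpha<\delta}$ is \emph{coherent} if any two of them agree at all but finitely many points of their common domain. It is \emph{trivial} if a single function on $\delta$ agrees with each of them in this sense. One dimension higher, a family $(\varphi_{\alpha\beta}\colon\alpha\to A)_{\alpha<\beta<\delta}$ is \emph{$2$-coherent} if $\varphi_{\beta\gamma}\uhr\alpha-\varphi_{\alpha\gamma}+\varphi_{\alpha\beta}$ always has finite support. It is \emph{trivial} if there are $\psi_\alpha\colon\alpha\to A$ such that $\psi_\beta\uhr\alpha-\psi_\alpha-\varphi_{\alpha\beta}$ always has finite support. Bergfalk and Lambie-Hanson (see \cite{BLH}) studied these notions in all dimensions. They showed that the $n$-coherent families modulo the trivial ones form the $n$th \v{C}ech cohomology group $\rH^n(\delta,A)$ of $\delta$ with its order topology.

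Two things are known about these groups in $\ZFC$. By a theorem of Goblot (see \cite{Goblot}), $\rH^n(\delta,A)=0$ if $\cf(\delta)<\aleph_n$. By work of B.~Mitchell and Bergfalk (see \cite{Mitchell} and \cite{Bergfalk}), $\rH^n(\omega_n,A)\neq0$ for a suitable $A$. Above $\aleph_n$, vanishing is a compactness principle: in $L$ it fails at every regular cardinal which is not weakly compact, while it holds above a strongly compact cardinal (see \cite{BLH}). The question, raised by Bergfalk and Lambie-Hanson, is whether $\rH^n$ can vanish at \emph{all} cofinalities above $\aleph_n$.

For $n=1$ the answer is due to Todorcevic. He showed that there is no coherent $\aleph_2$-Aronszajn tree after Levy collapsing a weakly compact cardinal to $\aleph_2$ (see \cite{Tod81}), and that the P-ideal dichotomy trivializes all coherent sequences of cofinality at least $\aleph_2$ (see \cite{Tod00}). For $n\geq2$, the strongest result on small cardinals that we know of is an announcement by Bergfalk, Lambie-Hanson and Zhang that the cohomology of $\aleph_{\omega+1}$ can vanish in all positive degrees. To our knowledge, even the consistency of $\rH^2(\omega_3,\dZ)=0$ has remained open.

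We answer the question for all $n$ simultaneously. The proof applies to any sufficiently directed family $\cI$ of sets in place of an ordinal (the definitions are in Section 2):

\begin{mysenx}\label{Thm1}
Assume there are infinitely many supercompact cardinals. There is a forcing extension in which $\rH^n(\cI,A)=0$ whenever $n\geq1$, $\cI$ is an $\aleph_{n+1}$-directed family of sets and $A$ is an abelian group. The extension can be chosen to satisfy $\CH$, or to have an arbitrarily large continuum.
\end{mysenx}

In the same model we can decide exactly which cohomology groups of ordinals vanish:

\begin{mysenx}\label{Thm2}
Assume there are infinitely many supercompact cardinals. There is a forcing extension in which, for every $n\geq1$, every nonzero abelian group $A$ and every ordinal $\delta>0$,
$$\rH^n(\delta,A)\neq0\quad\text{if and only if}\quad\cf(\delta)=\aleph_n.$$
\end{mysenx}

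The difficulty is as follows. A generic elementary embedding trivializes a given cocycle, but only in a forcing extension. For $n=1$ a trivialization is unique up to a finite error, so it lies in two mutually generic extensions and hence in the ground model. For $n\geq2$ there is no such uniqueness. We show that $n+1$ mutually generic filters can do the work of two, provided that the cohomology in lower degrees vanishes in all the extensions they generate. We therefore need a model whose lower-dimensional vanishing survives finite powers of the forcing which adds the embedding.

For this we use the method by which Jakob (see \cite{Jakob}) obtained disjoint stationary sequences on every $\aleph_{n+2}$. He replaces the usual iteration by a product, with finite support on the Cohen reals and full support on the collapses. To verify a property at one cardinal, he passes to a larger product, permutes its factors so that the closed tail is forced first, and returns by a downward preservation lemma. We follow this plan with Levy collapses in place of his term orderings. What the product gives us is that the closed part of the forcing adding the embedding is a ground-model poset, so any number of copies of it can be moved into the tail.

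Section 2 contains definitions and known results. In Section 3 we prove the downward preservation theorem. Section 4 introduces the forcing, and Section 5 contains the proofs of Theorems \ref{Thm1} and \ref{Thm2}.

\section{Preliminaries}

Our forcing notation is standard (see \cite{Jech} and \cite{Cummings}), and $p\leq q$ means that $p$ is stronger. Finitely many filters are \emph{mutually generic} if their product is generic for the product of the posets.

For a set $a$ and an abelian group $A$, let $A^{(a)}$ be the group of finitely supported functions from $a$ to $A$. A family $\cI$ of sets is \emph{$\kappa$-directed} if the union of fewer than $\kappa$ members of $\cI$ is always contained in a member of $\cI$. It is \emph{directed} if it is $\aleph_0$-directed. We regard an ordinal $\delta$ as the family of its elements, so a limit ordinal $\delta$ is $\cf(\delta)$-directed.

\begin{mydef}
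Let $\cI$ be a directed family and $A$ an abelian group. For $q\geq0$, let
$$K^q(\cI,A):=\prod_{a_0\subsetneq\dots\subsetneq a_q}A^{(a_0)},$$
where the product ranges over chains in $\cI$. Let $K^{-1}(\cI,A):=A^{(\bigcup\cI)}$. Define $d\colon K^q\to K^{q+1}$ by $(df)(a):=f\uhr a$ if $q=-1$, and otherwise by
$$(dc)(a_0,\dots,a_{q+1}):=\sum_{i\leq q+1}(-1)^i\,c(a_0,\dots,\widehat{a_i},\dots,a_{q+1})\uhr a_0.$$
We call $c$ a \emph{cocycle} if $dc=0$ and a \emph{coboundary} if it is in the range of $d$. For $q\geq0$, $\rH^q(\cI,A)$ is the group of cocycles in $K^q$ modulo the coboundaries.
\end{mydef}

Because of the term $K^{-1}$, our $\rH^0$ is a reduced group. For $q\geq1$, $\rH^q(\cI,A)$ is the derived limit $\lim^q_{a\in\cI}A^{(a)}$, and for ordinals it is isomorphic to the group from the introduction (see \cite{BLH}). We work only with the definition above.

\begin{myfact}\label{Standard}
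Let $n\geq1$ and let $A$ be an abelian group.
\begin{enumerate}
\item (\cite{Mitchell}, see also \cite{Mardesic}) If $\cJ$ is cofinal in the directed family $\cI$, then $\rH^n(\cJ,A)\cong\rH^n(\cI,A)$. In particular, $\rH^n(\cI,A)=0$ if $\cI$ has a largest element.
\item (\cite{Goblot}, see also \cite{BLH}) If $\cf(\delta)<\aleph_n$, then $\rH^n(\delta,A)=0$.
\end{enumerate}
\end{myfact}

Suppose that $\cJ\subseteq\cI$ and that $b\in\cI$ properly contains every member of $\cJ$. For $c\in K^q(\cI,A)$ with $q\geq0$, define $c^b\in K^{q-1}(\cJ,A)$ by $c^b(\vec a):=c(\vec a,b)$. If $q=0$, this is read as $c^b:=c(b)\uhr\bigcup\cJ$. Splitting off the last term in the definition of $d$ shows that, on chains from $\cJ$,
\begin{equation}\label{Cone}
(dc)^b=d(c^b)+(-1)^{q+1}c.
\end{equation}

\begin{mylem}\label{DegreeZero}
Let $A$ be an abelian group. If $\cI$ is $\aleph_1$-directed, then $\rH^0(\cI,A)=0$. If $\cf(\delta)=\omega$ and $A\neq0$, then $\rH^0(\delta,A)\neq0$.
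\end{mylem}

\begin{proof}
The cocycles in $K^0$ correspond to the functions $f\colon\bigcup\cI\to A$ whose support meets every member of $\cI$ in a finite set. The coboundaries correspond to those $f$ with finite support. If $\cI$ is $\aleph_1$-directed, every infinite subset of $\bigcup\cI$ has infinite intersection with some member of $\cI$, so the two notions agree. For the second statement, take $f$ whose support is cofinal in $\delta$ and has order type $\omega$.
\end{proof}

\begin{mylem}\label{Coefficients}
Let $n\geq1$, let $\iota\colon A\to A'$ be an injective homomorphism and assume $\rH^{n-1}(\cI,A'/\iota[A])=0$. Then the map $\rH^n(\cI,A)\to\rH^n(\cI,A')$ induced by $\iota$ is injective.
\end{mylem}

\begin{proof}
Each functor $K^q(\cI,-)$ preserves short exact sequences. So there is a long exact sequence in cohomology, containing
$$\rH^{n-1}(\cI,A'/\iota[A])\longrightarrow\rH^n(\cI,A)\longrightarrow\rH^n(\cI,A').\qedhere$$
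\end{proof}

We also need the following well-known facts about forcing.

\begin{myfact}\label{ForcingFacts}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item (Easton's lemma) If $\dP$ is $\kappa$-cc and $\dR$ is ${<}\,\kappa$-closed, then $\dR$ forces that $\dP$ is $\kappa$-cc, and $\dP$ forces that $\dR$ is ${<}\,\kappa$-distributive.
\item If $E\subseteq\kappa$ is stationary, it remains so after ${<}\,\kappa$-closed forcing, and $\Add(\kappa,1)$ forces $\diamondsuit(E)$.
\item $\diamondsuit(E)$ is preserved by $\kappa$-cc posets of size at most $\kappa$.
\end{enumerate}
\end{myfact}

Jakob strengthens (1) to strong distributivity in \cite[Section 3]{Jakob}. The classical form is enough for our purposes.

\section{Descent Along Mutually Generic Filters}

If $H_0$ and $H_1$ are mutually generic, a set of ordinals lying in both $V[H_0]$ and $V[H_1]$ is in $V$. In this section we prove a version of this for any finite number of filters and apply it to cocycles. The application is modeled on descent arguments in algebra, which compare the different pullbacks of an object to the powers of a cover.

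For a finite family $(\dQ_i)_{i\in J}$ of posets and $s\subseteq J$, let $\dQ_s:=\prod_{i\in s}\dQ_i$. We regard $\dQ_s$-names as $\dQ_J$-names.

\begin{mydef}
Let $B$ be an abelian group, $\dot z$ a $\dQ_J$-name for an element of $\check B$ and $p\in\dQ_J$. We say that $\dot z$ is \emph{degenerate below $p$} if there are $\dQ_{J\smallsetminus\{i\}}$-names $\dot z_i$ for elements of $\check B$, for $i\in J$, such that $p\Vdash\dot z=\sum_{i\in J}\dot z_i$.
\end{mydef}

For $J=\emptyset$ this says that $\dot z$ is $0$. For $|J|=1$ it says that $p$ decides $\dot z$.

\begin{mylem}\label{Degenerate}
Let $B$, $(\dQ_i)_{i\in J}$, $\dot z$ and $p$ be as above. If a condition $r$ in some poset $\dR$ forces that $\dot z$ is degenerate below $p$, then $\dot z$ is degenerate below $p$.
\end{mylem}

\begin{proof}
We use induction on $|J|$. The inductive hypothesis is a theorem of $\ZFC$, so it can be applied in forcing extensions. The case $J=\emptyset$ is clear. If $J\neq\emptyset$, then $\dot z$ is degenerate below any $q\leq p$ which decides it. Starting from such a $q$, we obtain the lemma by applying the following claim once for each $k\in J$.

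\begin{myclaim}
Assume that $q\leq p$, that $\dot z$ is degenerate below $q$ and that $k\in J$. Let $q'$ be obtained from $q$ by replacing $q(k)$ with $p(k)$. Then $\dot z$ is degenerate below $q'$.
\end{myclaim}

\begin{proof}
Subtracting from $\dot z$ the sum of the witnesses to its degeneracy below $q$ affects neither the hypothesis of the lemma nor the conclusion of the claim. So we may assume that $q\Vdash\dot z=0$. Write $J':=J\smallsetminus\{k\}$.

Let $H$ be $\dQ_k$-generic over $V$ with $p(k)\in H$. In $V[H]$, $\dot z$ induces a $\dQ_{J'}$-name $\dot z/H$. Let $G\times H'$ be $\dR\times\dQ_k$-generic over $V[H]$ with $r\in G$ and $q(k)\in H'$. In $V[G]$, fix names $(\dot z_i)_{i\in J}$ witnessing that $\dot z$ is degenerate below $p$.

Let $F$ be any $\dQ_{J'}$-generic filter over $V[H][G\times H']$ containing $q\uhr J'$. Then $H\times F$ and $H'\times F$ are both $\dQ_J$-generic over $V[G]$. Both contain $p$, and the second contains $q$. The name $\dot z_k$ has the same value under these two filters. Hence
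$$\dot z^{H\times F}=\dot z^{H\times F}-\dot z^{H'\times F}=\sum_{i\in J'}\bigl(\dot z_i^{H\times F}-\dot z_i^{H'\times F}\bigr).$$
The $i$th summand is the value of a $\dQ_{J'\smallsetminus\{i\}}$-name which lies in $V[H][G\times H']$ and does not depend on $F$. So $\dot z/H$ is degenerate below $q\uhr J'$ in $V[H][G\times H']$. By the inductive hypothesis in $V[H]$, it is degenerate below $q\uhr J'$ in $V[H]$.

Since $H$ was arbitrary, the maximum principle yields $\dQ_k$-names for the witnesses. These amount to $\dQ_{J\smallsetminus\{i\}}$-names $\dot w_i$ for elements of $\check B$, for $i\in J'$, with $q'\Vdash\dot z=\sum_{i\in J'}\dot w_i$. Letting $\dot w_k$ be a name for $0$, we are done.
\end{proof}

This proves Lemma \ref{Degenerate}.
\end{proof}

For the next two lemmas, let $I$ be a finite set of natural numbers and let $(H_i)_{i\in I}$ be mutually generic over $V$ for posets $(\dQ_i)_{i\in I}$. For $s\subseteq I$, write $V[H_s]$ for the extension by $\prod_{i\in s}H_i$. Let $(B_y)_{y\in Y}\in V$ be a family of abelian groups, and let $L_s$ be the product $\prod_{y\in Y}B_y$ as computed in $V[H_s]$. Thus $L_s$ is a subgroup of $L_t$ whenever $s\subseteq t$.

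\begin{mylem}\label{Distributive}
If $m\in I$ and $J=I\smallsetminus\{m\}$, then
$$L_J\cap\sum_{i\in J}L_{I\smallsetminus\{i\}}=\sum_{i\in J}L_{J\smallsetminus\{i\}}.$$
\end{mylem}

\begin{proof}
The inclusion from right to left is clear. Let $z\in L_J$ and $z=\sum_{i\in J}z_i$ with $z_i\in L_{I\smallsetminus\{i\}}$. Choose a $\dQ_J$-name $\dot z$ for $z$ and $\dQ_{I\smallsetminus\{i\}}$-names $\dot z_i$ for the $z_i$, all forced to be elements of the product of the $B_y$. Let $(p,r)\in\dQ_J\times\dQ_m$ be a condition in the generic filter which forces the equation.

For each $y\in Y$, $r$ forces that $\dot z(\check y)$ is degenerate below $p$. By Lemma \ref{Degenerate} we can choose, in $V$, witnesses $(\dot w_{i,y})_{i\in J}$ to this degeneracy for all $y\in Y$. Let $w_i(y)$ be the value of $\dot w_{i,y}$. Then $w_i\in L_{J\smallsetminus\{i\}}$ and $z=\sum_{i\in J}w_i$.
\end{proof}

For $0\leq k\leq|I|$, let $D^k:=\bigoplus\{L_s\;|\;s\subseteq I,\ |s|=k\}$. Define $\partial\colon D^k\to D^{k+1}$ by
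$$(\partial z)_s:=\sum_{t\leq k}(-1)^tz_{s\smallsetminus\{s_t\}},\qquad\text{where }s=\{s_0<\dots<s_k\}.$$
As usual, $\partial\circ\partial=0$.

\begin{mylem}\label{Cube}
Let $k<|I|$, $z\in D^k$ and $\partial z=0$. If $k=0$, then $z=0$. If $k>0$, then $z=\partial w$ for some $w\in D^{k-1}$.
\end{mylem}

\begin{proof}
The case $k=0$ is clear, since then every component of $\partial z$ equals $z$. We proceed by induction on $|I|$, for all ground models at once.

Let $k>0$, $m:=\max I$ and $J:=I\smallsetminus\{m\}$. Write $z=(z',z'')$, where $z'_s:=z_s$ and $z''_s:=z_{s\cup\{m\}}$ for $s\subseteq J$ of the appropriate size. Then $z'$ has degree $k$ in the complex for $(H_i)_{i\in J}$ over $V$, and $z''$ has degree $k-1$ in the complex for $(H_i)_{i\in J}$ over $V[H_m]$. In this notation,
$$\partial z=(\partial z',\ \partial z''+(-1)^kz').$$

We first find $w'$ with $z'=\partial w'$. If $k<|J|$, it exists by the inductive hypothesis. If $k=|J|$, the only component of $z'$ is $z'_J=\pm(\partial z'')_J$, which lies in $L_J\cap\sum_{i\in J}L_{I\smallsetminus\{i\}}$. So $w'$ exists by Lemma \ref{Distributive}.

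After subtracting $\partial(w',0)$ from $z$, we may assume that $z'=0$. Then $\partial z''=0$ and $k-1<|J|$. By the inductive hypothesis over $V[H_m]$, either $z''=0$ or $z''=\partial w''$ for some $w''$. Accordingly, $z=0$ or $z=\partial(0,w'')$.
\end{proof}

We can now prove the downward preservation theorem.

\begin{mysen}\label{Descent}
In $V$, let $n\geq1$, let $\cI$ be a directed family, $A$ an abelian group and $c\in K^n(\cI,A)$ a cocycle. Let $H_0,\dots,H_n$ be mutually generic over $V$. Assume that
\begin{enumerate}
\item $c$ is a coboundary in $V[H_i]$ for every $i\leq n$, and
\item $\rH^{n+1-|s|}(\cI,A)=0$ holds in $V[H_s]$ whenever $s\subseteq\{0,\dots,n\}$ and $|s|\geq2$.
\end{enumerate}
Then $c$ is a coboundary in $V$.
\end{mysen}

\begin{proof}
For $0\leq k\leq n+1$ and $q\geq-1$, let
$$D^{k,q}:=\bigoplus\bigl\{K^q(\cI,A)^{V[H_s]}\;\big|\;s\subseteq\{0,\dots,n\},\ |s|=k\bigr\}.$$
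We have maps $\partial\colon D^{k,q}\to D^{k+1,q}$ as above and $d\colon D^{k,q}\to D^{k,q+1}$, applied to each summand. These maps commute. For $q\geq0$, $K^q(\cI,A)$ is the product of a ground-model family of groups, so Lemma \ref{Cube} applies to $D^{k,q}$ for all $k\leq n$. The group $K^{-1}(\cI,A)$ is the same in all of our models, so $\partial\colon D^{n,-1}\to D^{n+1,-1}$ is surjective.

Let $c_0:=c\in D^{0,n}$. We first choose $c_k\in D^{k,n-k}$ for $1\leq k\leq n+1$ such that
$$dc_k=\partial c_{k-1}.$$
For $k=1$ this is assumption (1). For $k\geq2$ we have $d\partial c_{k-1}=\partial\partial c_{k-2}=0$. So each component of $\partial c_{k-1}$ is a cocycle of degree $n+1-k$ in some $V[H_s]$ with $|s|=k$. By (2) it is a coboundary there, which gives $c_k$.

Now we go back, choosing $e_k\in D^{k,n-k-1}$ for $k=n,n-1,\dots,0$ such that
$$c_{k+1}=\partial e_k+de_{k+1},$$
where the term $de_{n+1}$ is understood to be $0$. The element $e_n$ exists by the surjectivity noted above. Given $e_k$, we have
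$$\partial(c_k-de_k)=d(c_{k+1}-\partial e_k)=0.$$
If $k>0$, Lemma \ref{Cube} gives $e_{k-1}$ with $c_k-de_k=\partial e_{k-1}$, as required. If $k=0$, the same lemma gives $c=de_0$. Since $e_0\in D^{0,n-1}=K^{n-1}(\cI,A)^V$, this finishes the proof.
\end{proof}

\section{The Product Forcing}

From now on, let $\kappa_1:=\aleph_1$ and let $\kappa_2<\kappa_3<\dots$ be supercompact cardinals. After a preparatory forcing (see \cite{Laver} and \cite{Apter}), we may assume that each $\kappa_n$ with $n\geq2$ remains supercompact in every ${<}\,\kappa_n$-directed closed forcing extension. We call this prepared model $V$.

\begin{mydef}
For $m\geq2$, let $\dL_m:=\Coll(\kappa_{m-1},{<}\,\kappa_m)$. For $n\geq1$, let
$$\dP_n:=\prod_{2\leq m\leq n}\dL_m\qquad\text{and}\qquad\dP^n:=\prod_{m>n}\dL_m,$$
with full support. Let $\dP:=\dP^1$.
\end{mydef}

So $\dP_1$ is trivial and $\dP\cong\dP_n\times\dP^n$. The poset $\dP_n$ is $\kappa_n$-Knaster and has size at most $\kappa_n$, while $\dP^n$ is ${<}\,\kappa_n$-directed closed.

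Our final model is an extension by $\Add(\omega,\theta)\times\dP$, where $\theta$ is any cardinal, possibly $0$. This has the same shape as the product from which the forcing in \cite[Section 5]{Jakob} is projected. The Cohen reals serve only to control the continuum. The induction requires us to treat many tails at once:

\begin{mydef}
Let $n\geq1$. An \emph{$n$-extension} is a generic extension of $V$ by a poset of the form $\Add(\omega,\theta)\times\dP_n\times\dR$, where $\theta$ is a cardinal and $\dR$ is ${<}\,\kappa_n$-directed closed in $V$.
\end{mydef}

\begin{mylem}\label{Extensions}
Let $W$ be an $n$-extension.
\begin{enumerate}
\item $W$ is an $m$-extension whenever $1\leq m\leq n$.
\item Every set of ordinals of size ${<}\,\kappa_n$ in $W$ is contained in a set in $V$ which has size ${<}\,\kappa_n$ in $V$. In particular, $\kappa_n$ is regular in $W$.
\item If $\cI$ is $\kappa_n$-directed in $W$ and $W'\supseteq W$ is another $n$-extension, then $\cI$ is $\kappa_n$-directed in $W'$.
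\end{enumerate}
\end{mylem}

\begin{proof}
For (1), move the factors $\dL_{m+1},\dots,\dL_n$ into $\dR$.

For (2), the poset $\Add(\omega,\theta)\times\dP_n$ is $\kappa_n$-Knaster. By Easton's lemma, every sequence of ordinals of length ${<}\,\kappa_n$ in $W$ is added by this poset. By the chain condition, its range is covered as required.

For (3), fix a surjection $e\colon\lambda\to\cI$ in $W$. A subfamily of $\cI$ of size ${<}\,\kappa_n$ in $W'$ is contained in $e[x]$ for some $x\in V$ of size ${<}\,\kappa_n$, by (2) for $W'$. The family $e[x]$ is in $W$, so it has an upper bound in $\cI$.
\end{proof}

An extension by $\Add(\omega,\theta)\times\dP$ is an $n$-extension for every $n\geq1$. Hence it preserves every $\kappa_n$, and it satisfies $\kappa_n=\aleph_n$ because the cardinals in between are collapsed.

The next lemma is where we use that the forcing is a product.

\begin{mylem}\label{Lifting}
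Let $n\geq1$, let $W$ be an $(n+1)$-extension and let $\lambda\geq\kappa_{n+1}$ be a cardinal. There is a poset $\dQ\in W$ with the following properties:
\begin{enumerate}
\item For every finite $k\geq1$, every $\dQ^k$-generic extension of $W$ is an $n$-extension.
\item If $H$ is $\dQ$-generic over $W$, then in $W[H]$ one can define an elementary embedding $j\colon W\to N$, with $N$ transitive, such that $j(\kappa_{n+1})>\lambda$ and $j[\lambda]\in N$.
\end{enumerate}
\end{mylem}

\begin{proof}
Write $\kappa:=\kappa_{n+1}$, and let $W$ be an extension by $\Add(\omega,\theta)\times\dP_{n+1}\times\dR$. We force with $\dR$ first and call the resulting model $V_1$. In $V_1$, $\kappa$ is supercompact. Let $j\colon V_1\to M$ be an embedding with critical point $\kappa$ such that $j(\kappa)>\lambda$ and $M$ is closed under $\lambda$-sequences in $V_1$.

The models $V$, $V_1$ and $M$ have the same sequences of ordinals of length ${<}\,\kappa$. Hence
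$$j(\dP_{n+1})\cong\dP_{n+1}\times\dS,\qquad\text{where }\dS:=\Coll(\kappa_n,[\kappa,j(\kappa)))^V.$$
The poset $\dS$ is ${<}\,\kappa_n$-directed closed in $V$. Let $\theta'$ be the cardinality of $j(\theta)\smallsetminus j[\theta]$ in $V_1$, and let $\dQ:=\Add(\omega,\theta')\times\dS$.

An extension of $W$ by $\dQ^k$ is an extension of $V$ by
$$\bigl(\Add(\omega,\theta)\times\Add(\omega,\theta')^k\bigr)\times\dP_n\times\bigl(\dL_{n+1}\times\dR\times\dS^k\bigr).$$
The first factor is a Cohen forcing and the last is ${<}\,\kappa_n$-directed closed in $V$. This shows (1).

For (2), note that $j$ fixes every condition in $\dP_{n+1}$ and maps every condition in $\Add(\omega,\theta)$ to its pointwise image. So in $V_1$ there is an isomorphism from $(\Add(\omega,\theta)\times\dP_{n+1})\times\dQ$ to $j(\Add(\omega,\theta)\times\dP_{n+1})$ which sends $(p,1)$ to $j(p)$. Let $G_1$ be the generic filter with $W=V_1[G_1]$. The image $G^*$ of $G_1\times H$ is generic over $V_1$, hence over $M$, and it contains $j[G_1]$. Therefore $j$ lifts to an embedding from $W$ to $N:=M[G^*]$.
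\end{proof}

\section{Proving the Main Theorems}

\subsection{Vanishing Above the Critical Cofinality}\hfill

We prove a stronger form of Theorem \ref{Thm1} which supports an induction on the degree. Trivializing a cocycle by means of an upper bound supplied by a large cardinal is the idea behind the vanishing results in \cite{BLH}. The remaining steps correct the coefficients and remove the generic filter.

\begin{mysen}\label{Vanishing}
Let $n\geq0$. In every $(n+1)$-extension, $\rH^n(\cI,A)=0$ for every $\kappa_{n+1}$-directed family $\cI$ and every abelian group $A$.
\end{mysen}

\begin{proof}
We use induction on $n$. The case $n=0$ is Lemma \ref{DegreeZero}, since $\kappa_1=\aleph_1$ in every $1$-extension.

Let $n\geq1$ and let $W$ be an $(n+1)$-extension. In $W$, let $\cI$ be $\kappa_{n+1}$-directed, let $A$ be an abelian group and let $c\in K^n(\cI,A)$ be a cocycle. By Fact \ref{Standard} (1), we may assume that $\cI$ has no largest element. Fix a cardinal $\lambda\geq\kappa_{n+1}$ and a surjection $e\colon\lambda\to\cI$ in $W$. Let $\dQ$ be given by Lemma \ref{Lifting}.

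\begin{myclaim}
Let $W'$ be a $\dQ^k$-generic extension of $W$, where $k\geq1$. In $W'$, $\rH^q(\cI,B)=0$ for every $q<n$ and every abelian group $B$.
\end{myclaim}

\begin{proof}
Both $W$ and $W'$ are $n$-extensions. By Lemma \ref{Extensions}, $\cI$ is $\kappa_n$-directed in $W'$, and $W'$ is a $(q+1)$-extension. Since $\kappa_{q+1}\leq\kappa_n$, the inductive hypothesis applies.
\end{proof}

\begin{myclaim}
If $H$ is $\dQ$-generic over $W$, then $c$ is a coboundary in $W[H]$.
\end{myclaim}

\begin{proof}
Let $j\colon W\to N$ be as in Lemma \ref{Lifting} (2). The family $j[\cI]$ is the image of $j[\lambda]$ under $j(e)$. So it belongs to $N$, where it has size less than $j(\kappa_{n+1})$. By elementarity, $j(\cI)$ is $j(\kappa_{n+1})$-directed in $N$. Hence there is $b\in j(\cI)$ containing $j(a)$ for every $a\in\cI$. These inclusions are proper because $\cI$ has no largest element.

In $W[H]$, define $f\in K^{n-1}(\cI,j(A))$ by
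$$f(a_0,\dots,a_{n-1})(x):=(-1)^n\,j(c)\bigl(j(a_0),\dots,j(a_{n-1}),b\bigr)(j(x))$$
for $x\in a_0$. Each value of $f$ has finite support, since $j$ is injective. As $j(c)$ is a cocycle, equation \eqref{Cone} gives
$$(df)(a_0,\dots,a_n)(x)=j(c)\bigl(j(a_0),\dots,j(a_n)\bigr)(j(x))=j\bigl(c(a_0,\dots,a_n)(x)\bigr).$$
So the class of $c$ is sent to $0$ by the map induced by the injective homomorphism $j\uhr A\colon A\to j(A)$. By the previous claim, $\rH^{n-1}(\cI,j(A)/j[A])=0$ in $W[H]$. Lemma \ref{Coefficients}, applied in $W[H]$, now shows that $c$ is a coboundary there.
\end{proof}

Let $H_0,\dots,H_n$ be mutually $\dQ$-generic over $W$. The second claim gives assumption (1) of Theorem \ref{Descent} and the first claim gives assumption (2), with $W$ as the ground model. So $c$ is a coboundary in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Force with $\Add(\omega,\theta)\times\dP$. The result is an $(n+1)$-extension satisfying $\kappa_{n+1}=\aleph_{n+1}$ for every $n$, so Theorem \ref{Vanishing} applies in every degree. If $\theta=0$, the forcing adds no reals and collapses $(2^{\aleph_0})^V$ to $\aleph_1$, so $\CH$ holds. If $\theta>|\dP|$ is a regular cardinal, then it is preserved and $2^{\aleph_0}\geq\theta$.
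\end{proof}

\begin{mybem}
In degree $n$, the proof uses only $\kappa_2,\dots,\kappa_{n+1}$. In particular, two supercompact cardinals suffice for a model in which every $2$-coherent family on an ordinal of cofinality at least $\aleph_3$ is trivial.
\end{mybem}

\subsection{The Critical Cofinality}\hfill

For Theorem \ref{Thm2} we still have to show that $\rH^n(\delta,A)\neq0$ for \emph{every} nonzero $A$ when $\cf(\delta)=\aleph_n$. We first treat countable groups in the model without Cohen reals. The following lemma is the stepping-up argument that Bergfalk and Lambie-Hanson use in $L$ (see \cite{BLH}), and we include the proof for completeness.

\begin{mylem}\label{StepUp}
Assume that $\diamondsuit(\omega_n\cap\operatorname{cof}(\aleph_{n-1}))$ holds for every $n\geq1$, and let $A$ be a nonzero countable abelian group. Then $\rH^n(\delta,A)\neq0$ whenever $n\geq0$ and $\cf(\delta)=\aleph_n$.
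\end{mylem}

\begin{proof}
We use induction on $n$, starting from Lemma \ref{DegreeZero}. Let $n\geq1$ and $E:=\omega_n\cap\operatorname{cof}(\aleph_{n-1})$. By $\diamondsuit(E)$ and the usual coding, there are $g_\alpha\in K^{n-1}(\alpha,A)$ for $\alpha\in E$ such that every $f\in K^{n-1}(\omega_n,A)$ satisfies $f\uhr\alpha=g_\alpha$ for some $\alpha\in E$. Here $f\uhr\alpha$ is the restriction of $f$ to chains below $\alpha$. By the inductive hypothesis, we can fix for each $\alpha\in E$ a cocycle $z_\alpha\in K^{n-1}(\alpha,A)$ which is not a coboundary.

We construct a cocycle $c\in K^n(\omega_n,A)$ by recursion on the last entry of a chain. Suppose that $c\uhr\alpha$ has been defined and is a cocycle. If $\alpha\in E$ and $dg_\alpha=c\uhr\alpha$, let $e_\alpha:=g_\alpha+z_\alpha$. Otherwise, use Fact \ref{Standard} (2) to choose any $e_\alpha\in K^{n-1}(\alpha,A)$ with $de_\alpha=c\uhr\alpha$. Define $c$ on chains ending in $\alpha$ by $c^\alpha:=(-1)^ne_\alpha$. In both cases $de_\alpha=c\uhr\alpha$, so $c\uhr(\alpha+1)$ is a cocycle by \eqref{Cone}.

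Assume toward a contradiction that $c=df$, and take $\alpha\in E$ with $f\uhr\alpha=g_\alpha$. Then the first case occurred at $\alpha$, and \eqref{Cone} gives
$$(-1)^n(g_\alpha+z_\alpha)=c^\alpha=d(f^\alpha)+(-1)^ng_\alpha.$$
So $z_\alpha$ is a coboundary, contrary to its choice. Thus $\rH^n(\omega_n,A)\neq0$.

Now let $(\delta_\xi)_{\xi<\omega_n}$ be strictly increasing and cofinal in $\delta$, with range $Y$. We have $A^{(\delta_\xi)}=A^{(\delta_\xi\cap Y)}\oplus A^{(\delta_\xi\smallsetminus Y)}$, and these decompositions commute with restriction. The first summands form a copy of the system $(A^{(\xi)})_{\xi<\omega_n}$. So $\rH^n(\omega_n,A)$ is a direct summand of $\rH^n(Y,A)$, which is isomorphic to $\rH^n(\delta,A)$ by Fact \ref{Standard} (1).
\end{proof}

\begin{mylem}\label{Diamonds}
The poset $\dP$ forces $\diamondsuit(\omega_n\cap\operatorname{cof}(\aleph_{n-1}))$ for every $n\geq1$.
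\end{mylem}

\begin{proof}
In $V$, let $E$ be the set of countable limit ordinals if $n=1$, and the set of inaccessible cardinals between $\kappa_{n-1}$ and $\kappa_n$ if $n\geq2$. Then $E$ is stationary in $\kappa_n$. The poset $\dP^n$ is forcing equivalent to the product of a ${<}\,\kappa_n$-closed poset and $\Add(\kappa_n,1)$, so it forces $\diamondsuit(E)$ by Fact \ref{ForcingFacts} (2). By Fact \ref{ForcingFacts} (1) and (3), $\diamondsuit(E)$ survives the further forcing with $\dP_n$.

Every member of $E$ has cofinality $\aleph_{n-1}$ in the extension by $\dP$. This is clear for $n=1$. For $n\geq2$ it follows from Lemma \ref{Extensions} (2), since that model is an $(n-1)$-extension in which $\kappa_n=\aleph_n$.
\end{proof}

A second application of Theorem \ref{Descent} shows that the Cohen reals do not trivialize these cocycles.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $G$ be $\dP$-generic over $V$, and let $W$ be an extension of $V[G]$ by $\Add(\omega,\theta)$. In $W$, fix $n\geq1$, a nonzero abelian group $A$ and an ordinal $\delta>0$. If $\cf(\delta)<\aleph_n$, then $\rH^n(\delta,A)=0$ by Fact \ref{Standard} (2). If $\cf(\delta)>\aleph_n$, the same holds by Theorem \ref{Vanishing}.

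So assume $\cf(\delta)=\aleph_n$, which is then also true in $V[G]$. Let $A_0\in V$ be a nonzero cyclic group which embeds into $A$. By Lemmas \ref{StepUp} and \ref{Diamonds}, in $V[G]$ there is a cocycle $c\in K^n(\delta,A_0)$ which is not a coboundary.

Suppose that some $p\in\Add(\omega,\theta)$ forces $c$ to become a coboundary. Let $H_0,\dots,H_n$ be mutually $\Add(\omega,\theta)$-generic over $V[G]$, each containing $p$. Every $V[G][H_s]$ is an $m$-extension for all $m\geq1$, and $\delta$ has cofinality $\kappa_n$ there. By Theorem \ref{Vanishing}, it satisfies $\rH^q(\delta,A_0)=0$ for all $q<n$. So $c$ is a coboundary in $V[G]$ by Theorem \ref{Descent}, a contradiction.

Hence $\rH^n(\delta,A_0)\neq0$ in $W$. By Theorem \ref{Vanishing}, $\rH^{n-1}(\delta,B)=0$ in $W$ for every abelian group $B$. So $\rH^n(\delta,A_0)$ embeds into $\rH^n(\delta,A)$ by Lemma \ref{Coefficients}, and therefore $\rH^n(\delta,A)\neq0$.
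\end{proof}

\section{Open Questions}

Large cardinals cannot be avoided in our theorems, since $\rH^2(\omega_3,\dZ)\neq0$ in $L$ and $\square(\lambda)$ implies $\rH^1(\lambda,\dZ)\neq0$ (see \cite{BLH}). However, our argument for $\omega_3$ needs the vanishing of $\rH^1(\omega_2,-)$ to be indestructible, and this may be more than is necessary.

\begin{myque}
What is the consistency strength of $\rH^2(\omega_3,\dZ)=0$?
\end{myque}

In our models the collapses are taken from $V$, whereas the Mitchell forcings in \cite{Jakob} use collapses defined after adding Cohen reals. We do not know whether Lemma \ref{Lifting} has an analogue in that setting.

\begin{myque}
Is the conclusion of Theorem \ref{Thm2} consistent with the tree property at every $\aleph_{n+2}$, or with a disjoint stationary sequence on every $\aleph_{n+2}$?
\end{myque}

\end{document}
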